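# Bounding the roots of torsion polynomials by deleting one relation at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boileau, Boyer and Wang proved that the nonzero roots of the torsion polynomials of a compact orientable 3-manifold $M$, and of all manifolds it dominates, lie in an annulus determined by $M$. We prove this by a short induction that follows one eigenvector while deleting relations. The proof uses no Fox calculus, no elementary ideals and no determinants. We also deduce their finiteness theorem for Sol manifolds without using any result on involutions.

## 1. The theorem and what is new

The 3-manifolds $M$ and $N$ are compact, connected and oriented, and may have boundary. We say that $M$ *dominates* $N$ if there is a map $(M,\partial M)\to(N,\partial N)$ of nonzero degree.

A homomorphism $\psi\colon\pi_1M\to\mathbb Z$ determines a $\mathbb Z$-cover $M_\psi\to M$, which is connected exactly when $\psi$ is onto. Let $t$ be the deck transformation corresponding to $1$, and put $\Gamma=\mathbb Q[t^{\pm1}]$. For $\psi$ onto, the *torsion polynomial* is defined, up to a unit, by
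$$H_1(M_\psi;\mathbb Q)\cong\Gamma^k\oplus\bigoplus_i\Gamma/(p_i),\qquad p_i\neq0,\qquad \Delta^M_\psi=\prod_i p_i .$$

**Theorem** (Boileau–Boyer–Wang [2, Theorems 2.1 and 2.3]). *For every $M$ there is a constant $C>0$ with the following properties.*

*(a) For every epimorphism $\psi\colon\pi_1M\to\mathbb Z$, every root $z\in\mathbb C^*$ of $\Delta^M_\psi$ satisfies $1/C\le|z|\le C$.*

*(b) The same bounds hold for the nonzero roots of $\Delta^N_\psi$, for every $N$ dominated by $M$ and every epimorphism $\psi\colon\pi_1N\to\mathbb Z$.*

**The known proof.** The only earlier proof I know is the original one. Its application to Sol manifolds is quoted, for example, in Liu's later work on finiteness of dominated manifolds [3]. The proof of (a) in [2] has four steps:

1. By Fox calculus, the Jacobian of a presentation of $\pi_1M$ presents $H_1(M_\psi;\mathbb Q)\oplus\Gamma$.
2. By the theorem expressing invariant factors through minors, $\Delta^M_\psi$ is the greatest common divisor of the minors whose size is the rank of this matrix.
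3. Expanding such a minor gives an integer polynomial whose coefficients have bounded total absolute value.
4. Cauchy's elementary estimate bounds the roots of that polynomial.

Part (b) is deduced from Wall's splitting for a map $f$ of nonzero degree, together with divisibility of orders of torsion modules. A second argument, in a finite cyclic cover of $N$, handles the case where $\psi\circ f_\#$ is not onto.

**What is new.** Steps 1–3 are replaced by the lemma below, which is proved from the definitions. The point is that we never need to compute the torsion polynomial, or even to keep the module fixed. We only need to keep one eigenvalue. This leaves enough freedom to delete a relation and use induction. The only topological input for (a) is that $M$ can be triangulated and a triangle has three sides. Surjectivity of $\psi$ plays no role, so the second case of (b) disappears as well.

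From [2] I keep the final use of Cauchy's estimate, and the use of Poincaré duality in (b), which goes back to Wall [8]. The operation that deletes a relation is the classical division-free step of Gaussian elimination (see [1]). No theorem about elimination is needed.

## 2. Proof of the theorem

Put $\Lambda=\mathbb C[t^{\pm1}]$. A number $z\in\mathbb C^*$ is an *eigenvalue* of a $\Lambda$-module if $tx=zx$ for some nonzero element $x$. In that case $px=p(z)x$ for all $p\in\Lambda$.

Let $e_1,\dots,e_m$ be the standard basis of $\Lambda^m$, and write $v_j$ for the $j$th coordinate of $v$. A vector has *length at most $L$* if it is a sum of at most $L$ terms $\pm t^ke_j$, with repetitions allowed. Taking $m=1$ defines the same notion for polynomials. The exponents $k$ are unrestricted.

**Lemma.** *Let $L\geq1$, and let the submodule $R\subseteq\Lambda^m$ be generated by $n$ vectors of length at most $L$. Then every eigenvalue $z$ of $\Lambda^m/R$ is a root of a nonzero polynomial of length at most $(2L)^{2^n}$.*

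*Proof.* We use induction on $n$, for all $L$ at once. Choose $x\notin R$ with $(t-z)x\in R$. Since $(t-z)x\ne0$, we have $R\neq0$. In particular the case $n=0$ is vacuous.

Pick a generator $r$ with a nonzero coordinate $p=r_j$. The polynomial $p$ has length at most $L$, so we are done if $p(z)=0$. Otherwise consider the $\Lambda$-linear map
$$E\colon\Lambda^m\to\Lambda^m,\qquad E(v)=p\,v-v_j\,r .$$
Since $E(r)=0$, the module $E(R)$ is generated by the images of the other $n-1$ generators. These images have length at most $2L^2$.

Modulo $R$ we have $E(v)\equiv pv$. Hence $E(R)\subseteq R$, while $E(x)\equiv p(z)x\not\equiv0$. Therefore
$$E(x)\notin E(R),\qquad (t-z)E(x)=E\big((t-z)x\big)\in E(R).$$
So $z$ is an eigenvalue of $\Lambda^m/E(R)$. By induction, it is a root of a nonzero polynomial of length at most $(4L^2)^{2^{n-1}}=(2L)^{2^n}$. ∎

Fix a triangulation of $M$ with $m$ edges and $n$ triangles, and put $C=6^{2^n}$.

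**Proof of (a).** A root $z\neq0$ of $\Delta^M_\psi$ is an eigenvalue of $H_1(M_\psi;\mathbb C)$. Indeed, $p_i(z)=0$ for some $i$, and then $p_i/(t-z)$ is an eigenvector in the summand $\Lambda/(p_i)$. So it suffices to prove the following.

> $(*)$ For every homomorphism $\theta\colon\pi_1M\to\mathbb Z$, every eigenvalue $z$ of $H_1(M_\theta;\mathbb C)$ satisfies $1/C\le|z|\le C$.

Choose one oriented lift to $M_\theta$ of each edge and each triangle. The simplicial 1-chains of $M_\theta$ form the module $\Lambda^m$. The submodule $R$ of boundaries is generated by the boundaries of the $n$ chosen triangles, each of length at most $3$. Since $H_1(M_\theta;\mathbb C)\subseteq\Lambda^m/R$, the lemma shows that $z$ is a root of a nonzero polynomial $q$ of length at most $C$.

Let $t^k$ be the highest power occurring in $q$. Its coefficient is a nonzero integer, so $|z|>C$ would give
$$|q(z)|\ge|z|^k-C|z|^{k-1}>0 .$$
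Thus $|z|\le C$. The same argument applied to $q(t^{-1})$ gives $|1/z|\le C$. ∎

**Proof of (b).** Let $f\colon(M,\partial M)\to(N,\partial N)$ have degree $d\ne0$, and put $\theta=\psi\circ f_\#$. Regard $\Lambda$ as a local coefficient system on $N$ through $\psi$ and on $M$ through $\theta$. Then $H_1(N;\Lambda)=H_1(N_\psi;\mathbb C)$ and $H_1(M;\Lambda)=H_1(M_\theta;\mathbb C)$.

By Poincaré–Lefschetz duality [8, Chapter 2], each element of $H_1(N;\Lambda)$ equals $\alpha\frown[N]$ for a unique $\alpha\in H^2(N,\partial N;\Lambda)$. So we may define a $\Lambda$-linear map
$$f^!\colon H_1(N;\Lambda)\to H_1(M;\Lambda),\qquad \alpha\frown[N]\mapsto f^*\alpha\frown[M].$$
It is injective, because $f_*(f^*\alpha\frown[M])=\alpha\frown f_*[M]=d\,(\alpha\frown[N])$.

As in (a), a root $z\ne0$ of $\Delta^N_\psi$ is an eigenvalue of $H_1(N;\Lambda)$. Since $f^!$ is injective, it is also an eigenvalue of $H_1(M;\Lambda)$, and $(*)$ applies. ∎

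## 3. The application to Sol manifolds

**Corollary** ([2]). *A closed oriented 3-manifold $M$ dominates only finitely many Sol manifolds, up to homeomorphism.*

In [2], the passage from torus bundles to all Sol manifolds relies on results of Sakuma [5] and Meeks–Scott [4] on finite group actions. A trace computation can replace these.

We use the standard description of closed orientable Sol manifolds (see [6] and [7, Propositions 1.3 and 1.5, Lemma 2.8]). Each is of one of two kinds.

* It is a torus bundle over the circle with monodromy $A\in SL_2(\mathbb Z)$, where $|\operatorname{tr}A|>2$. The conjugacy class of $A$ determines the manifold.
* It is a union of two twisted $I$-bundles over the Klein bottle, determined by a gluing matrix $B\in SL_2(\mathbb Z)$ with no zero entry. It is then double covered by the torus bundle with monodromy $A=JBJB^{-1}$, where $J=\operatorname{diag}(1,-1)$.

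*Proof.* Let $M$ be triangulated with $n$ triangles, and let $f\colon M\to N$ be a map of nonzero degree to a Sol manifold. Let $N'$ be the torus bundle with monodromy $A$ described above, so $N'$ is $N$ or a double cover of $N$.

The map $f$ lifts to a map $M'\to N'$ of nonzero degree, where $M'$ is a connected cover of $M$ of degree at most $2$. Thus $M'$ has a triangulation with at most $2n$ triangles. The torsion polynomial of the fibration of $N'$ is the characteristic polynomial of $A$. Part (b), with the constant obtained above, gives
$$|\operatorname{tr}A|\le K:=2\cdot6^{2^{2n}}.$$

Suppose $N$ is of the second kind, and write $B=\begin{pmatrix}a&b\\c&d\end{pmatrix}$. Then
$$\operatorname{tr}A=2(ad+bc)=4ad-2=4bc+2 .$$
So $ad$ and $bc$ are bounded in terms of $K$. All four entries are nonzero integers, so there are only finitely many possible $B$.

Suppose $N$ is of the first kind. Only finitely many conjugacy classes satisfy $2<|\operatorname{tr}A|\le K$. This is classical (see [9, Lemma 8]), and we recall the reduction argument of Lagrange and Gauss.

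Choose $A=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ in its conjugacy class with $|c|$ minimal. We have $c\neq0$, since otherwise $|\operatorname{tr}A|=2$. Conjugation by $\begin{pmatrix}1&k\\0&1\end{pmatrix}$ fixes $c$ and adds $2kc$ to $a-d$, so we may assume $|a-d|\le|c|$. Conjugation by $\begin{pmatrix}0&-1\\1&0\end{pmatrix}$ replaces $c$ by $-b$, so $|b|\ge|c|$ by minimality. Hence
$$K^2\ge(\operatorname{tr}A)^2-4=\big|(a-d)^2+4bc\big|\ge3|bc| .$$
This bounds $b$, $c$ and $a-d$. Since $a+d$ is also bounded, only finitely many matrices remain. ∎

## 4. A remark on the constant

The theorems in [2] assert only that $C$ exists, and Section 2 proves them in full. The price of the induction is a doubly exponential value of $C$, which is worse than what the determinant estimate in [2] yields.

If a smaller value is wanted, the minor used in [2] can be inserted into the same eigenvector argument. Let the columns of an $m\times n$ matrix be the boundaries of the chosen triangles, and let $D$ be a nonzero minor of the largest possible size $s\le n$. Suppose $x\notin R$ and $(t-z)x\in R$. Then $x$ lies in the $\mathbb C(t)$-span of the $s$ columns used in $D$, so $Dx\in R$ by Cramer's rule. Hence $D(z)=0$. Expanding $D$ multilinearly in its columns shows that it has length at most $3^s$. So both (a) and (b) also hold with $C=3^n$.
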